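\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\cond}{cond}

\begin{document}
\title{Simultaneous resolution along a valuation in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over an infinite perfect field, embedded local uniformization implies Abhyankar's weak local simultaneous resolution for every finite separable extension of function fields and every rank one valuation. The dimension, the characteristic and the defect are arbitrary, and the extension need not be Galois. In dimension three we obtain the conclusion unconditionally for two classes of extensions in which defect is allowed.
\end{abstract}
\maketitle

\section{Introduction}

Let $K/L$ be a finite extension of algebraic function fields over a field $k$, and let $\nu$ be a valuation of $K/k$. An \emph{algebraic local ring} of $K$ is a local domain, essentially of finite type over $k$, with quotient field $K$. It \emph{lies above} a normal algebraic local ring $S$ of $L$ if it is the localization of the integral closure of $S$ in $K$ at a maximal ideal.

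Abhyankar showed that one cannot always reach, along $\nu$, a regular ring lying above a regular ring \cite{Ab1}. The problem of \emph{weak local simultaneous resolution} asks for a regular ring lying above a normal one. Abhyankar solved it for surfaces in all characteristics (Theorem 4.8 \cite{Ab2}), and Fu treated valuations of high rational rank \cite{F}. Cutkosky solved it in characteristic zero in all dimensions (Theorem 1.1 \cite{C1}), and Cutkosky and Piltant refined his result in \cite{CP}. Their proofs use local monomialization \cite{C2}.

In characteristic $p$ local monomialization is false, even for separable extensions of surfaces \cite{C3}. So resolution of singularities would not be enough to carry those proofs over. Equivariant resolution would settle the Galois case, but a general extension has no group to act with. Temkin, who calls the problem descent local uniformization, solved it for rank one valuations after a purely inseparable extension of the fields \cite{T}. As far as we know, it has remained open for the given fields in dimension $\ge3$, even if resolution is assumed.

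We show that for separable extensions and rank one valuations, uniformization of single fields is all that is needed. Say that a valuation of a function field $F/k$ \emph{admits embedded local uniformization} if the following holds. For every finite set $Z$ of nonzero elements of the valuation ring, the valuation dominates a regular algebraic local ring of $F$ with a regular system of parameters in which each element of $Z$ is a monomial times a unit.

\begin{Theorem}\label{main}
Let $k$ be an infinite perfect field. Assume that all rank one valuations of algebraic function fields over $k$ admit embedded local uniformization. Let $K/L$ be a finite separable extension of algebraic function fields over $k$, $\nu$ a rank one valuation of $K/k$, and $R$ an algebraic local ring of $K$ dominated by $\nu$. Then there is a regular algebraic local ring $R^*$ of $K$, dominating $R$ and dominated by $\nu$, which lies above a normal algebraic local ring $S^*$ of $L$.
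\end{Theorem}

For $K=L$ the conclusion is local uniformization, so the hypothesis cannot be removed without proving local uniformization. Our proof applies the hypothesis to fields of larger dimension than $K$. In two cases the theorem of Cossart and Piltant \cite{CoP} on threefolds is enough.

\begin{Theorem}\label{three}
Let $k$ be an infinite perfect field of characteristic $p>0$, and let $K/L$, $\nu$, $R$ be as above, with no assumption on uniformization. Suppose that $\trdeg_kK-\dim\nu\le3$, and that one of the following holds.
\begin{enumerate}
\item[(a)] The trace of the extension of henselizations $K^h/L^h$ maps the maximal ideal of the valuation ring of $K^h$ onto that of $L^h$.
\item[(b)] The completion of $L$ is not separable over $L$.
\end{enumerate}
Then the conclusion of Theorem \ref{main} holds.
\end{Theorem}

Here $\dim\nu$ is the transcendence degree of the residue field over $k$. Condition (a) holds, for instance, for every tower of Artin--Schreier extensions with independent defect in the sense of \cite{Ku2}.

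These theorems fall short of the full analogue of Theorem 1.1 \cite{C1} in characteristic $p$. Theorem \ref{main} is conditional. We do not treat inseparable extensions, nor valuations of higher rank, whose residue fields lead to inseparable extensions. We also do not claim that $R\to R^*$ is a product of monoidal transforms.

The main step is Theorem \ref{fibration}. It says that after adjoining some variables, which can be specialized away at the end, $K/L$ becomes a small perturbation of an extension of the constants of a rational function field. We find this structure at a limit valuation where the defect has disappeared, and show that it survives at nearby Gauss valuations, where the defect is present.

Several of our tools are borrowed. The induction on transcendence defect is that of Knaf and Kuhlmann \cite{KK} and Temkin \cite{T}. The limit valuation adjoins pseudo-limits in the sense of Kaplansky \cite{Ka}. Theorem \ref{perturb} is in the spirit of the close local fields of Krasner and Deligne \cite{D}. Theorem \ref{linear} uses MacLane's key polynomials \cite{M}.

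\section{Simultaneous resolution}

\subsection{Local rings along a valuation}

Throughout, $k$ is infinite and perfect. Valuations have rank one, are trivial on $k$, and are written as absolute values. A valued field $F$ comes with an extension of its absolute value to an algebraic closure $\overline F$. We write $V_F$ for the valuation ring and $F^h\subset\overline F$ for the henselization, in which $F$ is dense. For a function field $F/k$, let $q(F)$ be the rational rank and put
$$
n(F)=\trdeg_kF-\trdeg_k(V_F/m_{V_F}),\qquad d(F)=n(F)-q(F).
$$
By Abhyankar's inequality, the transcendence defect $d(F)$ is nonnegative and does not decrease in extensions. A \emph{Gauss extension} with centers $a_i$ and radii $r_i>0$ is given by $|\sum c_\alpha(u-a)^\alpha|=\max|c_\alpha|r^\alpha$. It is \emph{standard} if all $a_i=0$ and all $r_i=1$.

Let $K/L$ be a finite separable extension of valued function fields, and let $\Tr$ be the trace of $K^h/L^h$. Every $L^h$-linear form on $K^h$ is $\Tr(c\,\cdot)$ for some $c$, and has operator norm $|c|\,\|\Tr\|\le|c|$. For a basis $e=(e_i)$ with coordinate forms $e_i^*$, put
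$$
\cond(e)=\max_i|e_i|\,\|e_i^*\|.
$$
The basis is \emph{orthogonal} if $\cond(e)=1$. Since all linear forms are bounded, the Gram--Schmidt process gives bases with $\cond(e)$ arbitrarily near $1$, and extends a form on a subspace with an arbitrarily small increase of norm (cf.\ \S2.6 \cite{BGR}). By density such bases can be taken in $K$.

A \emph{model} of $L$ is a normal algebraic local ring of $L$ dominated by $V_L$. A statement holds for \emph{large} models if it holds for all models containing a certain finite subset of $V_L$. For a model $S$, let $S^+$ be the integral closure of $S$ in $\overline L$, localized at the center of the valuation. For $F/L$ finite put $S_F=S^+\cap F$. This is the model of $F$ lying above $S$. A finite extension $L'\subset L^h$ of $L$ is \emph{adapted} to $K$ if $[KL':L']=[K^h:L^h]$. All sufficiently large $L'$ are adapted.

\begin{Theorem}\label{facts}
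Let $L'\subset L^h$ be finite over $L$, and put $K'=KL'$.
\begin{enumerate}
\item A finite subset of $V_{\overline L}$ lies in $S^+$ for large $S$.
\item For large $S$, the ring $S_{L'}$ is local-\'etale over $S$. Whenever this holds, $S_{K'}$ is local-\'etale over $S_K$ and is a localization of $S_{L'}[S_K]$.
\item If $L'$ is adapted, then $S_{K'}$ is finite over $S_{L'}$. If moreover $S_{K'}$ is a localization of $S_{L'}[A]$ for a subring $A$, then $A$ spans $S_{K'}$ over $S_{L'}$.
\item Let $R$ be a model of $K$ containing a large model of $L$. If $m_R\cap L$ generates an $m_R$-primary ideal, then $S=R\cap L$ is a model and $R=S_K$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) holds because $V_{\overline L}$ is a localization of the integral closure of $V_L$.

For (2), $V_{L'}$ is local-\'etale over $V_L$, and a standard \'etale presentation is defined over all large $S$. Now use that \'etale algebras over normal rings are normal.

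For (3), the valuation extends uniquely from $L'$ to $K'$. By conjugacy, every maximal ideal of the integral closure of $S_{L'}$ in $K'$ is the center of an extension. So this integral closure is local, and so is every ring between it and $S_{L'}$.

For (4), take a model $S\subset R$ containing generators of the primary ideal, with residue field of the largest possible transcendence degree. Then $R$ is quasi-finite over $S$, and $R=S_K$ by Zariski's main theorem.
\end{proof}

We use embedded local uniformization in the following form.
\begin{enumerate}
\item[(U)] Given finitely many elements of $F^\times$, there are arbitrarily large regular models of $F$, with regular parameters $y_1,\dots,y_{n(F)}$, such that $y_1,\dots,y_{q(F)}$ have independent values and the given elements are units times Laurent monomials in $y_1,\dots,y_{q(F)}$.
\end{enumerate}
To deduce (U) from the definition, include in $Z$ lifts of a transcendence basis of the residue field and $q(F)$ elements with independent values. Choose the ring so that the number of parameters occurring in the monomials is least. If their values were dependent, two different monomials in them would have the same value. Blowing up ideals $(y_i,y_j)$ along the valuation makes one of these monomials divide the other \cite{G}. So at some step $y_i/y_j$ is a unit, and the number of parameters drops.

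For the induction we need a stronger conclusion than that of Theorem \ref{main}. Call an $L^h$-bilinear map $\psi:K^h\times K^h\to K^h$ \emph{small} if $\|\psi\|<1$, or if $\|\psi\|\le1$ and the valuation is discrete. Consider the following property of $K/L$.
\begin{enumerate}
\item[(W)] For every finite set $\Psi$ of small maps there are arbitrarily large models $S$ of $L$ such that $S_K$ is regular and $\psi(S_K,S_K)\subset S^+$ for all $\psi\in\Psi$.
\end{enumerate}
This covers linear maps $\lambda$ as well, by taking $\psi(a,b)=\lambda(ab)$.

\begin{Theorem}\label{formal}
\begin{enumerate}
\item For fixed $L$, property {\rm(W)} depends only on $K^h$.
\item If $L_0\subset L$ and $K/L_0$ is finite separable with property {\rm(W)}, then $K/L$ has {\rm(W)}.
\item Suppose that the valuation is not discrete. Suppose that for every $g\in L^\times$ with $|g|\,\|\Tr\|<1$ there are arbitrarily large $S$ with $S_K$ regular and $g\Tr(S_K)\subset S^+$. Then $K/L$ has {\rm(W)}.
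\end{enumerate}
\end{Theorem}

\begin{proof}
Let $L'$ be adapted and $S$ large. By Theorem \ref{facts}, $S_K$ is regular if and only if $S_{KL'}$ is, and $S_K$ spans $S_{KL'}$ over $S_{L'}$. So (W), and also the hypothesis of (3), are unchanged when $K$ is replaced by $KL'$. Two fields with the same henselization become equal after such a replacement. This proves (1), and (2) follows from Theorem \ref{facts}(1).

Given $\Psi$, we may therefore assume that $K$ contains an adapted $L'$ and that each $\psi\in\Psi$ maps $K\times K$ into $K$. We then call $K$ \emph{prepared}.

For (3), let $K$ be prepared. As $|L^\times|$ is dense, there is a basis $z$ of $K/L'$ with $\|z_i^*\|<1$ and $|\psi(z_i,z_j)|\le1$ for all $i,j,\psi$. Write $z_i^*=\Tr(c_i\,\cdot)$ and choose $g\in L$ with $\max|c_i|\le|g|<\|\Tr\|^{-1}$. Take $S$ as in the hypothesis, so large that $S_K$ contains all $c_i/g$ and $\psi(z_i,z_j)$. Then $z_i^*(S_K)\subset S^+$, and $\psi(a,b)=\sum z_i^*(a)z_j^*(b)\psi(z_i,z_j)$ lies in $S^+$ for $a,b\in S_K$.
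\end{proof}

\subsection{Two cases without defect}

\begin{Theorem}\label{base}
Suppose that $d(L)=0$ or that the valuation is discrete. If {\rm(U)} holds for the finite extensions of $L$, then $K/L$ has {\rm(W)}.
\end{Theorem}

\begin{proof}
Let $K$ be prepared. In both cases $K/L'$ is defectless. For $d(L)=0$ this is the generalized stability theorem \cite{Ku1}, which says that a function field without transcendence defect over a trivially valued field is defectless. So $K/L'$ has an orthogonal basis $(e_i)=(t_a\epsilon_b)$. Here the $t_a$ represent the cosets of the value groups, the $\epsilon_b$ lift a basis of the residue field extension, and $t_1=\epsilon_1=1$. Add the multiplication of $K$ to $\Psi$, and write $\psi(e_i,e_j)=\sum_lc^l_{ij\psi}e_l$.

Suppose that $d(L)=0$. The value groups and residue fields are then finitely generated. Let $x_1,\dots,x_q\in L$ have values forming a basis of $|L^\times|$. By (U) take a large regular model $R$ of $K$, with parameters $y_1,\dots,y_q$, in which the $x_i$ and $e_i$ are units times monomials. We may assume that $R$ contains all $c^l_{ij\psi}e_l/(e_ie_j)$, and that $R\cap L$ has the residue field of $V_L$. Since the $|y_j|$ are independent, a power of each $y_j$ is a unit times a monomial in the $x_i$. Thus $R=S_K$ by Theorem \ref{facts}(4).

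The group $R'=\bigoplus_i(R\cap L'e_i)$ is stable under $\Psi$, so it is an $S_{L'}$-subalgebra of $R$. It has the same residue field as $R$. For each $j$ some $x^\alpha t_a$ has the value of $y_j$. This element is $y_j$ times a unit, and lies in $R'$. Hence $R'=R$ by Nakayama's lemma.

Suppose that the valuation is discrete. Let $t$ and $\pi$ be uniformizers of $L$ and $K$, and take $t_a=\pi^{a-1}$. Then $(e_i)$ is a basis of $V_K$ over $V_{L'}$. Take a large regular model $S$ of $L$. It has regular parameters $t,y_2,\dots,y_n$, and these are also regular parameters of $S_{L'}$. The module $R=\bigoplus S_{L'}e_i$ is stable under $\Psi$ and contains $t/\pi$. In particular it is a ring, which is local by Theorem \ref{facts}(3). The quotient $R/(\pi,y_2,\dots,y_n)$ is spanned by the $\epsilon_b$ over the residue field of $S_{L'}$. So it embeds in the residue field of $V_K$, and is a field. Therefore $R$ is regular, and $R=S_K$.
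\end{proof}

\subsection{Perturbation and specialization}

Call two finite separable valued extensions $K_0$, $K$ of $L$ \emph{close} if there are $\theta<1$ and an $L^h$-linear isometric bijection $\iota:K_0^h\to K^h$ such that
$$
\iota(1)=1,\qquad|\iota(ab)-\iota(a)\iota(b)|\le\theta|ab|\quad\text{for all }a,b.
$$

\begin{Theorem}\label{perturb}
Suppose that the valuation is not discrete and that $K_0$, $K$ are close. If $K_0/L$ has {\rm(W)}, then so does $K/L$.
\end{Theorem}

\begin{proof}
Given $\Psi$, we may assume that both fields are prepared with the same $L'$, and that $\iota$ identifies them as $L'$-spaces. Write $a\circ b$ for the product of $K_0$ and $ab$ for that of $K$. Choose $\pi\in L$ with $\theta<|\pi|^2<1$. Then $(ab-a\circ b)/\pi^2$ is a small map. Take a large $S$ containing $\pi$ such that $R_0=S_{K_0}$ is regular and stable under this map and under $\Psi$.

The set $R_0$ is then closed under the product of $K$. Call the resulting ring $R$. It is finite over $S_{L'}$, and $R/\pi^2R=R_0/\pi^2R_0$ as rings. So $R$ is local, with the same dimension and embedding dimension as $R_0$. Hence $R$ is regular and equals $S_K$.
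\end{proof}

\begin{Theorem}\label{slice}
Give $K(u)=K(u_1,\dots,u_N)$ the standard Gauss extension. If $K(u)/L(u)$ has {\rm(W)}, then so does $K/L$.
\end{Theorem}

\begin{proof}
Let $K$ be prepared. The maps in $\Psi$ extend to $K(u)^h$ with the same norms. Let $Z\subset V_L$ be finite. Take a large model $\tilde S$ of $L(u)$, containing $Z$ and $u$, such that $\tilde R=\tilde S_{K(u)}$ is regular and stable under $\Psi$.

We have $k(u)\subset\tilde R$. If $\kappa$ is the residue field of $V_K$, the residue field of $\tilde R$ lies in $\kappa(u)$. It is separable over $k(u)$ because $k$ is perfect. Hence the regular ring $\tilde R$ is essentially smooth over $k(u)$.

Let $A$ be a normal finitely generated $k[u]$-algebra which has $\tilde S$ as a localization. Normalize $A$ in $L'(u)$ and in $K(u)$, and invert a suitable element of the first normalization of absolute value $1$. We get a finitely generated $A$-algebra $A_1\subset\tilde R$ which is quasi-finite over $A$, smooth over $k[u]$ and stable under $\Psi$. We may assume that $Z\subset A$, that $A\cap L$ generates the field $L$, and that $A_1\cap K$ generates $K$.

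Write generators of $A_1$ as $f_i/g$ with $f_i\in V_K[u]$, $g\in V_L[u]$ and $|g|=1$. As $k$ is infinite, there is $c\in k^N$ with $|g(c)|=1$. Evaluation at $c$ maps $A_1$ to $V_K$ and commutes with $\Psi$. The image $A_1(c)$ has quotient field $K$. By dimension it is the ring of a component of the smooth fiber over $c$. So it is regular, and it is quasi-finite over $A(c)\subset V_L$. By Zariski's main theorem, its local ring at the center of the valuation is $S_K$, where $S$ is the local ring of the normalization of $A(c)$. Finally $A_1(c)$ spans $S_K$ over $S_{L'}$, so $S_K$ is stable under $\Psi$.
\end{proof}

\subsection{Extensions of constants}

\begin{Theorem}\label{linear}
Let $B_2/B$ be a finite separable extension of function fields, and let $y$ be transcendental. Suppose that $B_2(y)$ has a nondiscrete valuation with $d(B(y))=d(B)+1$. If all finite separable extensions of $B$ have {\rm(W)}, then so does $B_2(y)/B(y)$.
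\end{Theorem}

\begin{proof}
Put $L=B(y)$, $K=B_2(y)$ and $m=[K^h:L^h]$. The minimal polynomial over $L^h$ of a primitive element of $B_2/B$ has its coefficients in a finite separable extension $E\subset L^h$ of $B$. Replacing $B_2$ by $B_2E$, we have $K^h=B_2\otimes_EL^h$. So $\Tr$ acts on polynomials in $y$ coefficient by coefficient.

We verify the criterion of Theorem \ref{formal}(3), for a given $g$ and a given large finite set $Z\subset V_L$. Since $|L^\times|/|B^\times|$ is torsion, every element of $L$ is a quotient $f_1/f_2$ of polynomials with $|f_2|=1$. After enlarging $Z$ we may thus assume that $g$ is a polynomial. Write the elements of $Z$ as such quotients.

\smallskip
\emph{Step 1: choice of a disc.} The extension $\overline B(y)/\overline B$ is immediate, so $r_\infty=\inf_{\gamma\in\overline B}|y-\gamma|$ is not attained. For $\rho>r_\infty$ and $f=f_0\prod(y-\alpha_i)\in\overline B[y]$, put
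$$
|f|_\rho=|f_0|\prod_i\max(\rho,|y-\alpha_i|)=\max_j|D_jf|\,\rho^j,
$$
where the $D_j$ are the Hasse derivatives. This is the Gauss norm of radius $\rho$ about any $\gamma$ with $|y-\gamma|\le\rho$. We have $|f|\le|f|_\rho$. We consider only radii so near $r_\infty$ that equality holds for $g$ and for the numerators and denominators above. Since $\Tr$ commutes with the $D_j$,
\begin{equation}\label{trace}
|g\Tr f|_\rho\le|g|\,\|\Tr\|\,|f|_\rho\qquad(f\in B_2^h[y]).
\end{equation}

Let $N(\rho)$ be the least degree over $B_2^h$ of an element $\gamma\in\overline B$ with $|y-\gamma|<\rho$. By continuity of roots it is attained by a separable element. The function $N$ is nonincreasing and left continuous. Given $r>r_\infty$, choose such an element $\gamma$ for $\rho=r$, with minimal polynomial $Q$. For $a\in B_2^h(\gamma)$, let $[a]\in B_2^h[y]$ be the polynomial of degree less than $\deg Q$ with value $a$ at $\gamma$.

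For $a\ne0$, the polynomial $[a]$ has no root at distance less than $r$ from $y$. So $[a]$ has absolute value $|a|$, and $|[a]-a|_\rho\le(\rho/r)|a|$ for $|y-\gamma|\le\rho\le r$. As $Q(\gamma)=0$, there is no cancellation between different powers of $Q$ with constant coefficients. Thus
\begin{equation}\label{orth}
\Bigl|\sum_j[a_j]Q^j\Bigr|_\rho=\max_j|a_j|\,|Q|_\rho^j
\end{equation}
for $|y-\gamma|\le\rho<r$, and by continuity for $\rho=r$.

We claim that $r$ and $\gamma$ can be chosen, with $r$ arbitrarily near $r_\infty$, so that
\begin{enumerate}
\item[(i)] $|Q|_r=|c|$ for some $c\in B_2^h(\gamma)$;
\item[(ii)] if $B$ is not discretely valued, then $N(r')=N(r)$ for some $r'>r$.
\end{enumerate}
If $|B^\times|$ is dense, take an interval $[r'',r']$ on which $N$ is constant, and take $\gamma$ with $|y-\gamma|<r''$. Then choose $r\in(r'',r')$ with $|Q|_r\in|B^\times|$.

Now let $B$ be discretely valued. Each polynomial $f$ satisfies $|f|=|f(\gamma)|$ when $|y-\gamma|$ is near enough to $r_\infty$. As $L$ is not discretely valued, $N$ is unbounded. Let $r$ be a point where $N$ jumps. There are then $\gamma'\in\overline B$ of degree $N(r+)<N(r)$, with $\rho=|y-\gamma'|\ge r$ arbitrarily near $r$. Take $\gamma'$ nearest to $y$ among its conjugates, and let $Q'$ be its minimal polynomial. Expand $Q=\sum g_jQ'^j$ with $\deg g_j<\deg Q'$. Formula \eqref{orth} for $\gamma'$ gives $|Q|_\rho=\max|g_j|\,|Q'|^j$. This lies in the discrete group $|B_2^h(\gamma)^\times|$, since $g_j$ and $Q'$ have degree less than $\deg Q$. Letting $\rho$ tend to $r$ proves (i).

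\smallskip
\emph{Step 2: a regular ring.} Choose a finite extension $B'\subset B^h$ of $B$ such that $Q\in B_2B'[y]$, the field $C=B_2B'(\gamma)$ contains $c$, and $B'$ is adapted to $C$. Put $K'=KB'$ and $L'=EB'(y)$. Choose $e\ge1$ and $b\in B$ with $|c|^e=|b|$, and put $w=Q^e/b$.

Division by $Q$ gives $[a][a']=[aa']+[h(a,a')]Q$, with $h:C\times C\to C$ bilinear over $B'$. Taking norms gives $\|ch\|\le1$, and in case (ii) it gives $\|ch\|\le r/r'$. So the maps
\begin{equation}\label{maps}
(a,a')\longmapsto c^{i+j+1}h(c^{-i}a,c^{-j}a')\qquad(0\le i,j<e)
\end{equation}
extend to small maps for $C/B$. Define $B'$-linear maps $\lambda_{jl}:C\to C$ by
$$
g\Tr\bigl([c^{-j}a]Q^j\bigr)=\sum_l[c^{-l}\lambda_{jl}(a)]Q^l\qquad(0\le j<em).
$$
Finitely many of them are nonzero. They have norm less than $1$ by \eqref{trace} and \eqref{orth}.

By (W) for $C/B$, take a large model $T$ of $B$ such that $T_C$ is regular and stable under the maps \eqref{maps} and the $\lambda_{jl}$. We may assume that $c^e/b$ is a unit of $T_C$. Put
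$$
A_j=[c^{-j}T_C]\,Q^j,\qquad A=\bigoplus_{j\ge0}A_j,\qquad I=\bigoplus_{j\ge1}A_j.
$$
Then $A_{j+e}=wA_j$, and stability under \eqref{maps} gives $A_iA_j\subset A_{i+j}+A_{i+j+1}$. So $A$ is a subring of $V_{K'}$, finite over $T_{B'}[w]$, with quotient field $K'$. Evaluation at $\gamma$ identifies $A/I$ with $T_C$. By \eqref{orth}, any given $f\in B[y]$ with $|f|_r\le1$ lies in $A$ when $T$ is large.

Let $R$ be the local ring of $A$ at the center of the valuation. It contains $Z$ for large $T$. Its maximal ideal contains $I$, because $|Q|<|Q|_r$. Put $\xi=[c^{-1}]Q$. Then $A_{j+1}\subset\xi A_j+A_{j+2}$, so $I=\xi A+wI$. By Nakayama's lemma $IR=\xi R$. Hence $R/\xi R=T_C$, and $R$ is regular.

\smallskip
\emph{Step 3: $R$ lies above a model of $L$.} Let $J$ be the prime ideal of all $f\in A$ with $|f|_r<1$. By \eqref{orth}, the coordinate forms of $K'$ over $B'(w)$ are bounded for $|\ |_r$. So for $f\in J$, multiplication by $f$ on this space has eigenvalues of absolute value less than $1$. Its characteristic polynomial has coefficients in the normal ring $T_{B'}[w]$. The nonleading ones therefore lie in $m_{T_{B'}}[w]$. This shows that $J=\sqrt{m_TA}$. Also $\dim A/J\le1$.

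Let $P\in B[y]$ be a power of the minimal polynomial of $\gamma$ over $B$, scaled so that $|P|_r=1$. For large $T$ we have $P\in I$ and $P\notin J$. Thus $m_T$ and $P$ generate an $m_R$-primary ideal. By Theorem \ref{facts}(4), $R=S_{K'}$ for a model $S$ of $L$ containing $T$ and $Z$. Since $T_{B'}$ is local-\'etale over $T$, the ring $S_{K'}$ is local-\'etale over $S_K$. So $S_K$ is regular.

Finally, $A$ spans $R$ over $S_{L'}$, and $w$ satisfies a monic equation of degree $m$ over $S_{L'}$. So the $A_j$ with $j<em$ span $R$. The map $g\Tr$ sends these into $A$. Hence $g\Tr(S_K)\subset S^+$.
\end{proof}

\subsection{Reduction to an extension of constants}

\begin{Theorem}\label{fibration}
Assume {\rm(U)} for all valued function fields over $k$. Let $K/L$ be finite separable, with a nondiscrete valuation and $d(L)\ge1$. Then there are a standard Gauss extension $K(u)$, a function field $B\subset L(u)$ and an element $y\in L(u)$, transcendental over $B$, such that
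\begin{enumerate}
\item $L(u)/B(y)$ is finite separable, and $d(B)=d(L)-1$;
\item over $B(y)$, the field $K(u)$ is close to a valued field $B_2(y)$ with $B_2/B$ finite separable.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Step 1: admissible absolute values.} We give sets of absolute values the topology of pointwise convergence. Let $X$ be a finite set of variables. Call an extension of the absolute value of $K^h$ to $K^h(X)$ \emph{admissible} if every $L^h$-linear form on $K^h$ keeps its norm when scalars are extended to $L^h(X)$. In that case $K(X)^h=K^h\otimes_{L^h}L(X)^h$.

Limits of admissible absolute values are admissible. Under a Gauss extension with centers in $L^h(X)$, every $L^h(X)$-linear form on a subspace of $K^h(X)$ keeps its norm. So such extensions, and their limits, preserve admissibility, orthogonality, and the distance from a vector to a subspace.

The norm of a fixed $L^h(X)$-linear form $\lambda$ depends continuously on the admissible absolute value. Indeed, for any basis $v$ of $K^h/L^h$,
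$$
\max_j\frac{|\lambda(v_j)|}{|v_j|}\le\|\lambda\|\le\cond(v)\max_j\frac{|\lambda(v_j)|}{|v_j|},
$$
and $\cond(v)$ can be taken arbitrarily near $1$.

\smallskip
\emph{Step 2: an orthogonal basis.} Let $z_1=1,z_2,\dots,z_m\in K$ be a basis of $K^h/L^h$. Take variables $s=(s_{li})$, $1\le i<l\le m$, and put
$$
e_1=1,\qquad e_l=z_l-\sum_{i<l}s_{li}e_i.
$$
Let $L_l$, $\mathcal L_l$ and $\mathcal K_l$ be obtained from $L$, $L^h$ and $K^h$ by adjoining the $s_{ji}$ with $j\le l$. We construct admissible absolute values $\mu_l$ on $\mathcal K_l$ for which $e_1,\dots,e_l$ are orthogonal over $\mathcal L_l$. Let $\mu_1$ be the given one.

Given $\mu_{l-1}$, let $\delta>0$ be the distance from $z_l$ to $\sum_{i<l}\mathcal L_{l-1}e_i$. For $\rho>\delta$, choose $a_i\in L_{l-1}$ with
\begin{equation}\label{approx}
\Bigl|z_l-\sum_{i<l}a_ie_i\Bigr|<\rho.
\end{equation}
Let $\mu_{l,\rho}$ be the Gauss extension of $\mu_{l-1}$ in the variables $s_{li}$, with centers $a_i$ and radii $\rho/|e_i|$. By orthogonality it does not depend on the choice of the $a_i$. On polynomials it decreases as $\rho$ decreases. On a nonzero polynomial it stays away from $0$, as one sees from a term of top degree. Let $\mu_l$ be its limit as $\rho\to\delta$.

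We have $|e_l|=\rho$ for $\mu_{l,\rho}$, and so $|e_l|=\delta$ for $\mu_l$. By Step 1, the distance from $e_l$ to the span of the earlier $e_i$ is still $\delta$. Thus $e_1,\dots,e_l$ are orthogonal.

\smallskip
\emph{Step 3: the fields $B$ and $B_2$.} Extend $\mu_m$ to an algebraic closure $\Omega$ of $\mathcal K_m$. Write $e_ie_j=\sum c_{ij}^le_l$. These constants and the discriminant $\Delta\ne0$ of $e=(e_i)$ lie in $L'(s)$ for some finite extension $L'\subset L^h$ of $L$.

Apply (U) to $(L(s),\mu_m)$. By Theorem \ref{facts} we get a regular model $S$, with parameters $y_1,\dots,y_n$, having the following properties. The ring $S'=S_{L'(s)}$ is local-\'etale over $S$. The element $\Delta$ and the nonzero $c_{ij}^l$ are units of $S'$ times Laurent monomials in $y_1,\dots,y_q$. Here $n=n(L(s))$ and $q=q(L(s))$, so $n-q\ge d(L)\ge1$.

Let $x\subset S$ lift a separating transcendence basis of the residue field of $S$. Put
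$$
B=k(x,y_1,\dots,y_{n-1}),\qquad y=y_n,
$$
and let $T$ be the local ring of $k(x)[y_1,\dots,y_{n-1}]$ at the origin. Then $S'$ is local-\'etale over the local ring of $T[y]$ at the origin. In particular $L(s)/B(y)$ is finite separable.

The ring $T_1=S'/yS'$ is local-\'etale over $T$. By Hensel's lemma it embeds over $T$ in $V_{L(s)^h}$, compatibly with the given embedding of residue fields. Let $B_1\subset\Omega$ be its quotient field. The ring $S'$ and the local ring of $T_1[y]$ are \'etale over the same ring and have the same residue field. So they have the same henselization, and $B_1(y)^h=L(s)^h$.

The map $S'\to T_1$ extends to a homomorphism $\tau:S'[1/(y_1\cdots y_q)]\to B_1$. It satisfies $|\tau(c)/c-1|<1$ whenever $c$ is a unit times a monomial in $y_1,\dots,y_q$. Let $B_2=\bigoplus B_1e_i$, with the product
$$
e_i\circ e_j=\sum_l\tau(c_{ij}^l)e_l.
$$
As $\tau$ is a homomorphism, this is a commutative associative algebra with identity $e_1$. It is \'etale over $B_1$, since its discriminant is $\tau(\Delta)\ne0$.

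We now fix $B$, $B_1$, $B_2$ and $y$, and vary the absolute value. Call $f\in L(s)^\times$ \emph{steady} if $|\sum b_if^i|<\max|b_if^i|$ for some $b_i\in B$. This means that the initial form of $f$, in the associated graded field of the valuation, is algebraic over the graded field of $B$. Consider the following conditions on an absolute value of $\Omega$ which is admissible on $\mathcal K_m$.
\begin{enumerate}
\item[(A)] $L(s)^h=B_1(y)^h$.
\item[(B)] $|\tau(c)/c-1|\cond(e)^3<1$ for all nonzero $c=c_{ij}^l$.
\item[(C)] Every element of $L(s)^\times$ is steady.
\end{enumerate}
Condition (C) says that $B$ and $L(s)$ have the same rational rank and the same residual transcendence degree. It is enough to check it on a \emph{graded basis}, that is, a set whose initial forms are a transcendence basis of the graded field over $k$. All three conditions hold for $\mu_m$.

Condition (B) is open by Step 1, and the steadiness of a single element is clearly open. Condition (A) is open too. Indeed, by density and Krasner's lemma, a separable element $\alpha$ lies in $F^h$ exactly when some $a\in F$ satisfies $|\alpha-a|<|\alpha-\alpha'|$ for all its other $F$-conjugates $\alpha'$. Apply this to primitive elements of $L(s)B_1$ over $L(s)$ and over $B_1(y)$.

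Suppose that (A) and (B) hold, and let $\theta<1$ be the largest of the numbers in (B). Extend $\circ$ bilinearly to $K(s)^h=\bigoplus L(s)^he_i$. Expanding in the basis $e$ gives $|a\circ b-ab|\le\theta|ab|$. So the absolute value is multiplicative for $\circ$ as well. Hence $B_2$ is a field, and $(K(s)^h,\circ)=B_2(y)^h$. Thus $B_2(y)$ and $K(s)$ are close over $B(y)$.

It remains to find a standard Gauss extension of $K$ satisfying (A), (B) and (C).

\smallskip
\emph{Step 4: return to a Gauss extension.} We prove the following by descending induction on $l$.
\begin{enumerate}
\item[$(*_l)$] Conditions (A), (B), (C) hold for an absolute value whose restriction to $\mathcal K_m$ is a Gauss extension of $\mu_l$, with centers $0$, in variables $u$ such that $L_l(u)=L(s)$.
\end{enumerate}
We know $(*_m)$. Suppose that $\mu$ satisfies $(*_l)$ with $l>1$. Replace $\mu_l$ by $\mu_{l,\rho}$, keeping the radii of $u$. As $\rho\to\delta$, the resulting admissible absolute values on $\mathcal K_m$ tend to $\mu$.

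Every neighborhood of $\mu$ on $\Omega$ contains an extension of one of them. To see this, choose any extensions and take their limit along an ultrafilter on which $\rho\to\delta$. The limit exists, since the absolute value of an algebraic element is bounded above and below in terms of its minimal polynomial. It is conjugate to $\mu$ over $\mathcal K_m$, and we conjugate the chosen extensions accordingly.

Choose such an extension so near $\mu$ that (A) and (B) hold, and that the variables $u$ and a graded basis of $(L_{l-1},\mu_{l-1})$ remain steady. Put $u_i'=s_{li}-a_i$ for $i<l$, with $a_i$ as in \eqref{approx}. The new absolute value is a Gauss extension of $\mu_{l-1}$ in the variables $u',u$. So (C), and with it $(*_{l-1})$, will follow if the $u_i'$ are steady.

Suppose that (C) fails. Extend the absolute value of $B_2(y)$ to $\overline B(y)$. This field is not immediate over $\overline B$, so it carries a Gauss norm, of some center $\gamma$ and radius $r$. Let $\sigma$ be a Gauss variable of radius $r$ over $\overline B(y)$. The $\overline B$-embedding
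$$
\Phi:\overline B(y)\to\overline B(y,\sigma),\qquad y\mapsto y+\sigma,
$$
is an isometry. It fixes the elements $e_i\in B_2$, and maps $B_1(y)$ into $B_1(y,\sigma)$.

By (A), choose $f_i\in B_1(y)$ with $|f_i-u_i'|<|u_i'|=\rho/|e_i|$. Inequality \eqref{approx} says that $|e_l+\sum_{i<l}u_i'e_i|<\rho$. Hence $|e_l+\sum f_ie_i|<\rho$. Apply $\Phi$ and subtract, to get
$$
\Bigl|\sum_{i<l}(\Phi f_i-f_i)e_i\Bigr|<\rho.
$$
The elements $e_1,\dots,e_{l-1}$ are orthogonal over $L(s)^h$, and so over $B_1(y,\sigma)$. Therefore $|\Phi f_i-f_i|<|f_i|$. The initial form of $f_i$ is a rational function of the initial form of $y-\gamma$, and we have shown that it is invariant under a generic translation. So it is constant, that is, the initial form of an element of $\overline B$. Thus the $u_i'$ are steady and (C) holds, a contradiction.

We arrive at $(*_1)$. Since $|L^\times|$ is dense, we can now move the radii slightly so that they lie in $|L^\times|$. By the same continuity argument we keep (A), (B) and the steadiness of $u$ and of a graded basis of $L$. Hence we keep (C). Rescaling $u$ makes the Gauss extension standard. Finally, (C) gives $d(B)=d(L(u))-1=d(L)-1$.
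\end{proof}

\subsection{Proof of Theorem \ref{main}}

We show by induction on $d(L)$ that every finite separable extension $K/L$ of valued function fields over $k$ has (W). By Theorem \ref{base} we may assume that $d(L)\ge1$ and that the valuation is not discrete.

Take $u$, $B$, $y$ and $B_2$ as in Theorem \ref{fibration}. By induction, all finite separable extensions of $B$ have (W). So $B_2(y)/B(y)$ has (W) by Theorem \ref{linear}, and $K(u)/B(y)$ has it by Theorem \ref{perturb}. Then $K(u)/L(u)$ has it by Theorem \ref{formal}(2), and $K/L$ has it by Theorem \ref{slice}.

Now let $R$ be given. By Theorem \ref{facts}(1), $S_K$ dominates $R$ for large $S$. Choose such an $S$ with $S_K$ regular, and put $S^*=S$ and $R^*=S_K$. \qed

\subsection{Proof of Theorem \ref{three}}

Property (U) holds whenever $n(F)\le3$. Indeed, let $x$ lift a transcendence basis of the residue field. Then $F$ has dimension at most $3$ over the trivially valued field $k(x)$, which is differentially finite over $k$. Over such fields, resolution of singularities and embedded resolution of divisors hold in dimension at most $3$ \cite{CoP}. So Theorem \ref{base} applies when $n(L)\le3$.

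We first show that every finite separable $K/L$ with $n(L)\le2$ has (W). The case left by Theorem \ref{base} is that of a nondiscrete valuation with $d(L)=q(L)=1$. We follow Abhyankar's argument for surfaces \cite{Ab2}, \cite{CP}, and check the criterion of Theorem \ref{formal}(3). We may assume that $K$ contains an adapted $L'$. Let $g$ be given.

Take a large regular model $S_0$ of $L$, a regular parameter $t$ of $S_0$, and a regular model $R_0\supset S_0$ of $K$. Choose $0\ne h\in m_{R_0}$ such that $R_0[1/h]$ is unramified over $S_0$. By (U) there is a regular model $R\supset R_0$ in which $t$, $h$ and $g$ are units times powers of one regular parameter $x$. By \cite{Ab3}, $R$ is an iterated quadratic transform of $R_0$. So $R[1/x]$ is unramified over $S_0$.

The quadratic transforms of $S_0$ along the valuation have union $V_L$ \cite{Ab3}. So there is a last one, $S_j$, contained in $R$. It has regular parameters $v_1,v_2$ with $v_1$ dividing $t$. In $R$ write $v_1=x^a\epsilon$ and $v_2=x^bf$, with $\epsilon$ a unit and $f$ prime to $x$. Then $f$ is not a unit, since otherwise $S_{j+1}\subset R$. So $v_1$ and $v_2^a/v_1^b$ form a system of parameters of $R$. Hence $R=S_K$, where $S$ is a local ring of the normalization of $S_j[v_2^a/v_1^b]$.

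The completions of $S$ and $S_{L'}$ are completed algebras of normal monoids over fields \cite{Kt}. They are direct summands of regular rings, so $S_{L'}$ is a direct summand of $R$ \cite{Ho}. The $R$-module $\operatorname{Hom}_{S_{L'}}(R,S_{L'})$ is reflexive of rank one, and so is free, with a generator $\Tr(c\,\cdot)$. As $R[1/x]$ is unramified, $c$ is a unit times a power of $x$. The generator is surjective, so $|c|\,\|\Tr\|\ge1$ and $|g|<|c|$. Thus $g\in cR$ and $g\Tr(R)\subset S_{L'}$, as required.

Now let $n(L)=3$. We may assume that $d(L)\ge1$ and that the valuation is not discrete.

\smallskip
Suppose that (a) holds, so that $\|\Tr\|=1$. The proof of Theorem \ref{fibration} uses (U) only for $(L(s),\mu_m)$. It is therefore enough to show that $n(L_l)=n(L_{l-1})$ in Step 2 of that proof. For then (U) is available, $n(B)=2$, and we conclude as in the proof of Theorem \ref{main}.

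Let $F$ be an algebraic closure of $\mathcal K_{l-1}$. The $m$ embeddings over $\mathcal L_{l-1}$ map $\mathcal K_{l-1}$ isometrically into $F^m$, with the maximum norm. By admissibility a form $\Tr(c\,\cdot)$ has norm $|c|$, and so does its $F$-linear extension to $F^m$. Hence $e_1,\dots,e_{l-1}$ are orthogonal in $F^m$, and $z_l$ has distance $\delta$ from their $F$-span. In $F^m$ the distance to a subspace is attained, say at $\sum\alpha_ie_i$. Then $\delta\in|F^\times|$, and \eqref{approx} gives $|a_i-\alpha_i|<\rho/|e_i|$. So $\mu_l$ is the restriction of the Gauss extension of $F$ with centers $\alpha_i$ and radii $\delta/|e_i|\in|F^\times|$. Each variable therefore raises the residual transcendence degree by one, and $n(L_l)=n(L_{l-1})$.

\smallskip
Suppose that (b) holds. Let $y_1,\dots,y_N$ be a separating transcendence basis of $L/k$; it is a $p$-basis of $L$. Let $r_i$ be the distance from $y_i$ to the algebraic closure of $k(y_j:j\ne i)$. If $r_i>0$, factoring polynomials shows that $|\partial f/\partial y_i|\le|f|/r_i$ on $k(y_1,\dots,y_N)$. If all $r_i$ were positive, these derivations would extend to the completion of $L$. The $y_i$ would remain $p$-independent there, contrary to (b).

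So some $r_i$ is $0$. Put $y=y_i$ and $B=k(y_j:j\ne i)$. Then $d(B(y))=d(B)+1$ and $n(B)=2$, and the separable closure $B^{\rm sep}$ is dense in $\overline L$. By Krasner's lemma $K\subset B^{\rm sep}B(y)^h$. By Galois theory $K^h=B_2(y)^h$ for a finite separable extension $B_2/B$. Theorems \ref{linear} and \ref{formal} now show that $K/L$ has (W). \qed

\end{document}
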